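\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BK}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ind}{\mathrm{ind}}
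\newcommand{\asum}{\sum\nolimits^{*}}

\begin{document}

\title[A sharp equivariant Cheeger-M\"uller theorem]{A Sharp Equivariant Cheeger-M\"uller Theorem for Torsion Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipnowski expressed the equivariant torsion of an isometry of prime order $p$ through its action on prime-to-$p$ torsion cohomology, up to an error involving the $p$-primary torsion and the cohomology of the fixed point set. We prove an exact formula for the Galois average $\overline\tau_\sigma$ of the equivariant analytic torsion of an isometry of any finite order, with arbitrary integral coefficients. For tensor induced coefficients, which include trivial coefficients and those of cyclic base change, we bound the remainder by the Tate cohomology of $H^*(\M,\loc)$ alone, with the best possible constant. In the acyclic odd dimensional case this gives $|\log\overline\tau_\sigma|\le\log|H^*(\M,\loc)|$. The proof uses topological Hochschild homology. Examples show that neither the average nor the hypothesis on the coefficients can be dropped.
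\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This introduction has five parts.
\begin{itemize}
\item \S\ref{background} recalls Lipnowski's interpretation of equivariant torsion and its limitations.
\item \S\ref{results} states our results.
\item \S\ref{method} describes the method and its sources.
\item \S\ref{outline} and \S\ref{notation} contain an outline and the notation.
\end{itemize}

\subsection{Equivariant torsion as a Lefschetz number}\label{background}

The Cheeger-M\"uller theorem \cite{Ch,Mu1,Mu2} identifies the analytic torsion of a rationally acyclic unimodular local system with the alternating product of the orders of its cohomology groups. Bergeron-Venkatesh \cite{BV} and Calegari-Venkatesh \cite{CV} used this to study torsion in the cohomology of arithmetic groups. For an isometry $\sigma$ of finite order, the equivariant analytic torsion $\tau_\sigma$ was compared with the equivariant Reidemeister torsion $RT_\sigma$ by Lott-Rothenberg \cite{LR}, L\"uck \cite{Lu} and Bismut-Zhang \cite{BZ}. For applications one needs to read these invariants as Lefschetz numbers of $\sigma$ on torsion cohomology.

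Lipnowski addressed this for $\sigma$ of prime order $p$. Let $\loc\to\M$ be a rationally acyclic unimodular local system whose fixed point set $\M_\sigma$ has Euler characteristic zero, and write $H^i=H^i(\M,\loc)$. Corollary 3.8 of \cite{Lip1} asserts that
\begin{equation}\label{lip}
\begin{split}
\log RT_\sigma={}&-\sum_i(-1)^i\Big(\log\big|H^i[p^{-1}]^{\sigma-1}\big|-\frac1{p-1}\log\big|H^i[p^{-1}]^{\Phi_p(\sigma)}\big|\Big)\\
&+O\big(\log|H^*[p^\infty]|+\log|H^*(\M,\loc_{\F_p})|+\log|H^*(\M_\sigma,\loc_{\F_p})|\big),
\end{split}
\end{equation}
where superscripts denote kernels and $\Phi_p$ is the cyclotomic polynomial. The same paper deduces $\tau_\sigma=RT_\sigma$ from \cite{BZ} when $\M_\sigma$ is odd dimensional and $\loc|_{\M_\sigma}$ is a $p$th tensor power; its Appendix B extends this and adds regulators to \eqref{lip}.

Formula \eqref{lip} has three limitations. The order must be prime. All the $p$-primary torsion is placed in the error term. The error also involves the fixed point set, so that \eqref{lip} does not bound $\tau_\sigma$ by the cohomology of $\M$. Accordingly, the applications to base change assume that the mod $p$ cohomology over the base field is small \cite{Lip2}, or that $\loc_{\F_p}$ is trivial \cite{BL}. The primes dividing the order of the group are likewise set aside in the orbifold Cheeger-M\"uller formula of \cite[\S5.1]{CV}.

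\subsection{Statement of main results}\label{results}

Let $G=\langle\sigma\rangle$ be cyclic of any order $n$, acting by isometries on a closed Riemannian manifold $\M$ of dimension $d$. Let $\loc\to\M$ be an equivariant local system of finitely generated free abelian groups, with any invariant metric on $\loc_\R$. We study
$$\log\overline\tau_\sigma:=\frac1{\phi(n)}\sum_{a\in(\Z/n)^\times}\log\tau_{\sigma^a}(\M,\loc).$$
Since $\tau_\sigma=\tau_{\sigma^{-1}}$, this is just $\log\tau_\sigma$ for $n=2,3,4,6$.

For $m\mid n$ put $\Psi_m=(x^n-1)/\Phi_m$ and $w_m=\mu(m)/\phi(m)$. For a $\Z[G]$-module $A$, let $A[f]$ be the kernel of $f(\sigma)$, and define
$$\hH^0_m(A)=A[\Phi_m]/\Psi_m(\sigma)A,\qquad \hH^1_m(A)=A[\Psi_m]/\Phi_m(\sigma)A.$$
For $m=1$ these are the Tate cohomology groups of $G$. A \emph{metrized module} is a finitely generated $\Z[G]$-module $A$ with an invariant inner product on $A_\R$. Examples are the fibres $\loc_x$, and $H^i(\M,\loc)$ with the $L^2$-metric on harmonic forms. Put $v(A)=\log\mathrm{covol}(A/A_{\mathrm{tors}})-\log|A_{\mathrm{tors}}|$ and
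\begin{align*}
\lambda_\sigma(A)&=\frac12\sum_{m\mid n}w_m\big(v(A[\Phi_m])+v(A/A[\Psi_m])\big),\\
\epsilon_\sigma(A)&=\frac14\sum_{m\mid n}|w_m|\log\big(|\hH^0_m(A)|\,|\hH^1_m(A)|\big).
\end{align*}
If $n=p$ and $A$ is finite of order prime to $p$, then $\lambda_\sigma(A)=-\log|A^{\sigma-1}|+\frac1{p-1}\log|A^{\Phi_p(\sigma)}|$, as in \eqref{lip}. If $n=2$, this holds for every finite $A$.

Set $\kappa(k)=\log k+\sum_{p\mid k}\frac{\log p}{p-1}$, and define the local term
$$I_\sigma=\int_{\M_\sigma}\Big(\lambda_\sigma(\loc_x)+\frac14\tr(\sigma|\loc_x)\sum_\xi\kappa(\ord\,\xi)\Big)\,e(T\M_\sigma).$$
Here $e$ is the Euler form, and $\xi$ runs, with multiplicity, through the eigenvalues of $\sigma$ on the complexified normal space at $x$. \emph{If all components of $\M_\sigma$ are odd dimensional, then $I_\sigma=0$.} The quantity to be understood is the \emph{defect} $\Delta_\sigma$, defined by
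\begin{equation}\label{defect}
\log\overline\tau_\sigma=\sum_i(-1)^i\lambda_\sigma(H^i(\M,\loc))-I_\sigma+\Delta_\sigma .
\end{equation}

For a subgroup $K\subset G$ let $\M_K$ be its fixed point set, and put $S=\bigcup_{K\ne1}\M_K$.

\begin{defn}
The local system $\loc$ is \emph{tensor induced} if $\loc|_S\cong\bigotimes_{g\in G}g^*V$, with $G$ permuting the factors. Here $V\to S$ is a local system of finitely generated projective modules over the ring of integers $O$ of a number field, and the tensor product is over $O$. We then let $V_K=\bigotimes_{g\in G/K}g^*V$, a $G/K$-equivariant local system on $\M_K$.
\end{defn}

For $n=p$ and $O=\Z$ this is the condition $\loc|_{\M_\sigma}=V^{\otimes p}$ of \cite[Corollary 5.5]{Lip1}. It holds for $\loc=\Z$, and for every $\loc$ if the action is free. It also holds for the local systems of cyclic base change, obtained by tensoring the Galois conjugates of one local system.

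Write $\Lef'(\M,\loc)=\sum_i(-1)^ii\,\tr_\Q(\sigma|H^i(\M,\loc)_\Q)$. For a nontrivial $p$-subgroup $K\subset G$, put $c_K=\frac p{p-1}\log p$ if $K$ is a Sylow subgroup, and $c_K=\log p$ otherwise. Thus $\sum_Kc_K=\kappa(n)$, the sum being over all nontrivial subgroups of prime power order.

\begin{mainthm}[sharp interpretation of equivariant torsion]\label{A}
If $\loc$ is tensor induced, then
$$\Big|\Delta_\sigma-\frac12\sum_Kc_K\big(\Lef'(\M,\loc)-\Lef'(\M_K,V_K)\big)\Big|\le\sum_i\epsilon_\sigma(H^i(\M,\loc)).$$
Equality occurs for every $n$, and for prime $n$ it also occurs with $\loc$ and $V$ rationally acyclic. The right side is at most $\log n\cdot\max_{p\mid n}\dim H^*(\M,\loc_{\F_p})$. Moreover, $|\Delta_\sigma|\le(4d+1)\sum_i\epsilon_\sigma(H^i(\M,\loc))$.
\end{mainthm}

Thus the order is arbitrary, the $p$-primary torsion belongs to the main term, and only the second of the three error terms in \eqref{lip} remains. The following consequence is the analogue of the fact that a Lefschetz number is bounded by the sum of the Betti numbers.

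\begin{maincor}[Lefschetz inequality]\label{B}
Suppose that $\loc$ is tensor induced, and that $\loc$ and all $V_K$, for $K\neq1$ of prime power order, are rationally acyclic. Then
$$|\log\overline\tau_\sigma+I_\sigma|\le\sum_i\log|H^i(\M,\loc)|.$$
For every $n$, equality occurs with both sides nonzero.
\end{maincor}

For arbitrary coefficients we compute the defect exactly. For each $m$ there are two spectral sequences ${}'E(m)$ and ${}''E(m)$ of finite groups with a common abutment. The first depends only on $\loc|_S$, and the second starts from the groups $\hH^j_m(H^i(\M,\loc))$. Definition \ref{delta} attaches to each a number $\delta$, computed from the orders of its $E_2$-terms and of the images of its differentials.

\begin{mainthm}[arbitrary coefficients]\label{C}
For every $\loc$,
$$\Delta_\sigma=\frac12\sum_{m\mid n}w_m\big(\delta({}''E(m))-\delta({}'E(m))\big).$$
In particular, $\Delta_\sigma$ is independent of the metrics and lies in $\frac1{2\phi(n)}\sum_{p\mid n}\Z\log p$. Furthermore,
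$$|\Delta_\sigma|\le c(n,d)\sum_{p\mid n}\Big(\dim H^*(\M,\loc_{\F_p})+\sum_K\dim H^*(\M_K,\loc^{\mathrm{ss}}_{\F_p})\Big),$$
where $K$ runs through the nontrivial $p$-subgroups of $G$, and $\mathrm{ss}$ denotes semisimplification on each component of $\M_K$.
\end{mainthm}

One would like a formula for $\tau_\sigma$ itself, for all $\loc$, with an error controlled by $H^*(\M,\loc)$. There is no such formula, for two independent reasons.

\begin{mainthm}[counterexamples]\label{D}
In each of the following cases there are a closed flat manifold $\M$, an isometry $\sigma$ of order $p$, and a unimodular equivariant $\loc$ with $H^*(\M,\loc)=0$ and $H^*(\M_\sigma,\loc)=0$.
\begin{itemize}
\item[(a)] $p\ge5$ is any prime, $\sigma$ acts freely, and $\log\tau_\sigma=\log RT_\sigma\neq0$.
\item[(b)] $p\ge3$ is any prime, $\M_\sigma$ is three dimensional, and $\log\overline\tau_\sigma=\log\overline{RT}_\sigma\ne0$.
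\end{itemize}
\end{mainthm}

Here $\overline{RT}_\sigma$ is averaged in the same way as $\overline\tau_\sigma$. In these examples the right side of \eqref{lip} vanishes, so \eqref{lip}, read literally, needs two corrections. The proof of \cite[Proposition 3.7]{Lip1} takes all nontrivial characters to have the same torsion, which (a) contradicts. Proposition 3.3 there omits the contribution of the fixed cells, which (b) detects. Theorem \ref{C} gives a corrected general statement, and Theorem \ref{A} confirms the averaged statement in the base change situation for which \eqref{lip} was intended. We have no example of type (b) for $p=2$, or for congruence subgroups of semisimple groups.

\subsection{Method and earlier work}\label{method}

The analytic input is the theorem of Bismut and Zhang, applied with the Morse function used in \cite[Appendix B.3]{Lip1}. The two spectral sequences are versions of those which Swan \cite{Sw} introduced into Smith theory. Treumann and Venkatesh \cite{TV} applied Tate cohomology to base change. We obtain Theorem \ref{C} by computing a regularized Euler characteristic from each spectral sequence.

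The difficulty in Theorem \ref{A} is that ${}'E$ need not degenerate, and its $E_2$-term can be much larger than its abutment. We show that the complex underlying it is the cone of an endomorphism of an object which is rationally computed by the $V_K$. That object is a spectrum, built from the relative topological Hochschild homology computed by Bhatt, Morrow and Scholze \cite{BMS}. To identify it rationally we use the additivity of the Tate construction of a tensor power, an idea familiar from \cite[\S III.1]{NS}.

\subsection{Outline}\label{outline}
\begin{itemize}
\item \S\ref{cm} recalls the Bismut-Zhang theorem.
\item \S\ref{finite} computes the defect of a finite chain complex.
\item \S\ref{general} proves Theorem \ref{C}.
\item \S\ref{induced} proves the inequalities in Theorem \ref{A} and Corollary \ref{B}.
\item \S\ref{examples} gives the cases of equality and proves Theorem \ref{D}.
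\end{itemize}

\subsection{Notation used throughout}\label{notation}
\begin{itemize}
\item $\asum$ stands for $\sum_i(-1)^i$.
\item Since $w_m=0$ otherwise, $m$ always denotes a squarefree divisor of $n$. The index $j$ in $\hH^j_m$ is read modulo $2$.
\item Given a prime $p$, we write $G=P\times G'$ with $P$ the Sylow $p$-subgroup, and $m'$ for the prime-to-$p$ part of $m$. The idempotent $e_{m'}\in\Z_{(p)}[G']$ cuts out the characters of order $m'$. A $\Z_p[G]$-module killed by $\Phi_m(\sigma)$ equals its $e_{m'}$-part.
\item Given $p$ and $m$, we let $J=\Z$ if $p\nmid m$, and $J=\ker(\Z[P/P^p]\to\Z)$ if $p\mid m$.
\end{itemize}
We will use the identity
\begin{equation}\label{kappa}
\frac1{\phi(k)}\sum_{l\mid k}\mu(k/l)\,l\log l=\kappa(k),
\end{equation}
which is the logarithmic derivative at $s=1$ of $\sum_{l\mid k}\mu(k/l)l^s=k^s\prod_{p\mid k}(1-p^{-s})$.

\section{The equivariant Cheeger-M\"uller theorem}\label{cm}

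\subsection{Conventions}

Let $\zeta_{i,\sigma}(s)$ be the trace of $\sigma\Box_i^{-s}$, where $\Box_i$ is the Laplacian on $\loc_\R$-valued $i$-forms, restricted to the orthogonal complement of its kernel. Then $\log\tau_\sigma=\frac12\asum i\,\zeta'_{i,\sigma}(0)$.

Reidemeister torsion is normalized so that a complex $C$ of lattices, with inner products on its terms and its real cohomology, has $\log RT(C)=\asum\big(v(H^i(C))-v(C^i)\big)$. If $G$ acts by isometries, then $\log RT_\sigma(C)=\sum_\xi\xi\log RT(C_\xi)$, where $C_\xi$ is the $\xi$-eigenspace of $\sigma$ on $C_\C$. The average of the primitive $m$th roots of unity is $w_m$. Hence
\begin{equation}\label{avRT}
\log\overline{RT}_\sigma(C)=\sum_mw_m\asum\big(v(H^i(C[\Phi_m]))-v(C^i[\Phi_m])\big).
\end{equation}

\subsection{The Morse-Smale complex}\label{ms}

By \cite[Theorems 1.8 and 1.10]{BZ} (see also \cite{BaL}), there is an invariant Morse function with an invariant Morse-Smale gradient field $X$, such that the stabilizer of each critical point acts trivially on the negative space of the Hessian. Fix one. Its Morse-Smale cochain complex has terms $\mathrm{MS}^i=\bigoplus_{\ind(x)=i}\loc_x$, an orthogonal sum. We define $RT_\sigma(\M,\loc)=RT_\sigma(\mathrm{MS})$, using the $L^2$-metric on cohomology.

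Because of the condition on stabilizers, Morse theory gives a $G$-homotopy equivalence of $\M$ with a $G$-CW complex having one cell for each critical point. Its cellular differential counts flow lines, so its cellular cochain complex is $\mathrm{MS}$; compare \cite{BaL}. By equivariant cellular approximation, $\mathrm{MS}$ is $\Z[G]$-chain homotopy equivalent to the cochain complex $C^\bullet(\M,\loc)$ of an equivariant triangulation \cite{Ill}. We will not need this equivalence to preserve torsion. Triangulations are always subdivided so as to be regular in the sense of \cite[III.1]{Br}. Then the fixed point sets are subcomplexes, and the quotient is a simplicial complex.

\subsection{The Bismut-Zhang formula}

\begin{thm}[{\cite[Theorems 0.2 and 2.7]{BZ}}]\label{BZthm}
Let $h$ be the metric on $\loc_\R$.
\begin{itemize}
\item[(a)] With the Morse data above,
$$2\log\frac{RT_\sigma}{\tau_\sigma}=-\int_{\M_\sigma}\tr(\sigma h^{-1}\nabla h)\wedge X^*\psi-\frac14\sum_x(-1)^{\ind(x)}\tr(\sigma|\loc_x)\sum_\xi\gamma(\xi).$$
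Here $\psi$ is the Mathai-Quillen current of $T\M_\sigma$, $x$ runs through the critical points in $\M_\sigma$, $\xi$ is as in the definition of $I_\sigma$, and
$\gamma(e^{2\pi i\alpha})=\frac{\Gamma'}\Gamma(\alpha)+\frac{\Gamma'}\Gamma(1-\alpha)-2\Gamma'(1)$ for $0<\alpha<1$.
\item[(b)] Let $h$ vary among invariant metrics, and let $h_i$ be the resulting $L^2$-metric on $H^i(\M,\loc_\R)$. Then
$$\asum\tr(\sigma h_i^{-1}\dot h_i)-2(\log\tau_\sigma)^{\textstyle\cdot}=\int_{\M_\sigma}\tr(\sigma h^{-1}\dot h)\,e(T\M_\sigma).$$
\end{itemize}
\end{thm}

A detailed proof of (b) is given in \cite{We}.

\section{The defect of a finite chain complex}\label{finite}

In \S\ref{modules} we prove two lemmas on modules. In \S\ref{ss} we define $\delta$, and in \S\ref{exact} we prove the algebraic form of Theorem \ref{C}.

\subsection{Induced modules and Herbrand quotients}\label{modules}

\begin{lem}\label{indlemma}
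Let $p\mid n$. If a metrized lattice $A$ is an orthogonal sum $\bigoplus_{i=0}^{p-1}\sigma^iB$ with $\sigma^pB=B$, then $\lambda_\sigma(A)=0$.
\end{lem}

\begin{proof}
The lattice $A/A[\Psi_m]$ is dual to $A^\vee[\Phi_m]$, where $A^\vee$ is the dual lattice of $A$. So $2\lambda_\sigma(A)=\sum_mw_m\big(v(A[\Phi_m])-v(A^\vee[\Phi_m])\big)$.

Let $p\nmid m$, and let $B_m$ be the kernel of $\Phi_m(\sigma^p)$ on $B$. We have $\Phi_m(x^p)=\Phi_m\Phi_{pm}$ and $w_{pm}=-w_m/(p-1)$. On $A[\Phi_m\Phi_{pm}]=\bigoplus_i\sigma^iB_m$, the element $\sigma^m$ has order dividing $p$ and permutes the summands cyclically. This identifies $A[\Phi_m\Phi_{pm}]$ isometrically with $B_m\otimes\Z^p$. The sublattices $A[\Phi_m]$ and $A[\Phi_{pm}]$ correspond to the diagonal and the sum zero sublattices of $\Z^p$, both of covolume $\sqrt p$. Therefore
$$v(A[\Phi_m])-\frac1{p-1}v(A[\Phi_{pm}])=\frac{p-2}{2(p-1)}\,\mathrm{rank}(B_m)\log p.$$
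The same value is obtained for $A^\vee$, and the lemma follows.
\end{proof}

The periodic resolution of $\Z[x]/\Phi_m$ over $\Z[G]$ shows that the complex
\begin{equation}\label{column}
A\xrightarrow{\Phi_m(\sigma)}A\xrightarrow{\Psi_m(\sigma)}A\xrightarrow{\Phi_m(\sigma)}\cdots
\end{equation}
computes $\mathrm{RHom}_G(\Z[x]/\Phi_m,A)$. Its cohomology is $A[\Phi_m]$ in degree $0$ and $\hH^j_m(A)$ in degree $j\ge1$. Differentiating $x^n-1=\Phi_m\Psi_m$ shows that $n$ kills $\hH^j_m(A)$. Since $\Z_p[x]/\Phi_m\cong J^\vee\otimes e_{m'}\Z_p[G']$, we have, naturally in a $\Z_p[G]$-module $A$,
\begin{equation}\label{sylow}
\mathrm{RHom}_G(\Z[x]/\Phi_m,A)\simeq e_{m'}R\Gamma(P,A\otimes J).
\end{equation}

\begin{lem}\label{herbrand}
For a finitely generated $\Z[G]$-module $A$,
$$\sum_mw_m\log\frac{|\hH^0_m(A)|}{|\hH^1_m(A)|}=\kappa(n)\,\tr(\sigma|A_\Q),\qquad
\epsilon_\sigma(A)\le\sum_{p\mid n}\log|P|\cdot\dim A/pA .$$
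\end{lem}

\begin{proof}
As for the usual Herbrand quotient, each $|\hH^0_m|/|\hH^1_m|$ is multiplicative in short exact sequences and equals $1$ on finite modules. It therefore suffices to check the identity on the modules $\Z[G/H]$, which span the rational representation ring. For $A=\Z$, the only nonzero groups are $\hH^0_1=\Z/n$ and $\hH^1_p=\Z/p$ for $p\mid n$, and we obtain $\kappa(n)$. Suppose that $H\subset G^p$ for some $p\mid n$. For $p\nmid m$ we have $\Z[x]/\Phi_{pm}\cong(\Z[x]/\Phi_m)^{p-1}$ as $G^p$-modules. By Shapiro's lemma the terms $m$ and $pm$ cancel, so both sides vanish.

The $p$-part of $\hH^j_m(A)$ is a subquotient of $e_{m'}(A\otimes\Z_p)$ killed by $|P|$. The logarithm of its order is thus at most $\log|P|\cdot\dim e_{m'}(A/pA)$. The inequality follows, because $|w_{m'}|+|w_{pm'}|\le2$.
\end{proof}

\subsection{Two spectral sequences}\label{ss}

Let $C$ be a complex of $\Z[G]$-lattices in degrees $0,\dots,d$, and fix $m$. Let $\widehat D$ be the double complex with $\widehat D^{i,j}=C^i$ for all $j\in\Z$, whose second differential is $\Phi_m(\sigma)$ for even $j$ and $\Psi_m(\sigma)$ for odd $j$. Its two spectral sequences ${}'E={}'E(m)$ and ${}''E={}''E(m)$ have
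$${}'E_2^{i,j}=H^i(\hH^j_m(C^\bullet)),\qquad{}''E_2^{i,j}=\hH^j_m(H^i(C)).$$
Both converge to $H^{i+j}(\widehat D)$ after finitely many pages, and both are $2$-periodic in $j$. From the second page on they depend only on the $\Z[G]$-chain homotopy type of $C$.

\begin{defn}\label{delta}
Let $E$ be one of these spectral sequences, or a primary part of one, and let $E_r^{[s]}$ be the part of $E_r$ of total degree $s$. Put
$$\partial(E)=\sum_{r\ge2}\log\frac{|d_r(E_r^{[0]})|}{|d_r(E_r^{[1]})|},\qquad
\delta(E)=\partial(E)+\asum i\log\frac{|E_2^{i,0}|}{|E_2^{i,1}|}.$$
\end{defn}

Write $\|E_r\|=\log|E_r^{[0]}|+\log|E_r^{[1]}|$. A differential reduces the orders of its source and of its target by the order of its image. Hence
\begin{equation}\label{partialbound}
|\partial(E)|\le\tfrac12\big(\|E_2\|-\|E_\infty\|\big).
\end{equation}

Let $F(y)$ be a power series whose coefficients are eventually $2$-periodic. Its \emph{finite part} $\mathrm{fp}\,F$ is the constant term of the Laurent expansion of $F(-e^{-\varepsilon})$ at $\varepsilon=0$. Suppose that $x^{i,j}$, for $0\le i\le d$, depends only on $i$ and on $j$ modulo $2$, and that $b_s$ is eventually $2$-periodic, with eventual values $b_{\mathrm{ev}}$ and $b_{\mathrm{odd}}$. Summing geometric series gives
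\begin{align}
\mathrm{fp}\sum_i\sum_{j\ge1}x^{i,j}y^{i+j}&=-\frac12\asum\big(x^{i,0}+i(x^{i,0}-x^{i,1})\big),\label{fp1}\\
\mathrm{fp}\,(1+y)\sum_sb_sy^s&=\frac12(b_{\mathrm{ev}}-b_{\mathrm{odd}}).\label{fp2}
\end{align}

Let $D\subset\widehat D$ be the part with $j\ge0$, and put $Z=D/C[\Phi_m]$, where $C[\Phi_m]$ lies in the row $j=0$. The cohomology groups of $Z$ are finite.

\begin{lem}\label{Zlemma}
We have
$$\mathrm{fp}\sum_s\log|H^s(Z)|\,y^s=-\frac12\asum\log|\hH^0_m(C^i)|-\frac12\delta({}'E),$$
and likewise for each primary part.
\end{lem}

\begin{proof}
The first spectral sequence of $Z$ has $E_2$-terms ${}'E_2^{i,j}$ with $j\ge1$. Turning its $r$th page subtracts $(1+y)\sum_s\log|d_r(E_r^{[s]})|\,y^s$ from the series $\sum_s\log|E_r^{[s]}|\,y^s$. In large total degrees $Z$ and $\widehat D$ coincide as filtered complexes, so there the differentials are those of ${}'E$. Now apply \eqref{fp1} and \eqref{fp2}, and note that $\asum\log|{}'E_2^{i,0}|=\asum\log|\hH^0_m(C^i)|$.
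\end{proof}

\subsection{An exact formula}\label{exact}

\begin{prop}\label{algebraic}
For any invariant inner products on the $C^i_\R$ and the $H^i(C)_\R$,
$$\log\overline{RT}_\sigma(C)=\asum\big(\lambda_\sigma(H^i(C))-\lambda_\sigma(C^i)\big)+\frac12\sum_mw_m\big(\delta({}''E(m))-\delta({}'E(m))\big).$$
\end{prop}

\begin{proof}
Fix $m$ and write $H^i=H^i(C)$. We have $H^s(D)_\R=H^s_\R[\Phi_m]$, so the series $F(y)=\sum_sv(H^s(D))y^s$ is defined. Passing to a subgroup of index $k$, or dividing by a subgroup of order $k$, increases $v$ by $\log k$. We compute $\mathrm{fp}\,F$ twice.

By the long exact sequence of $0\to C[\Phi_m]\to D\to Z\to0$, the series $F$ differs from $\sum_s\big(v(H^s(C[\Phi_m]))-\log|H^s(Z)|\big)y^s$ by a polynomial divisible by $1+y$. Lemma \ref{Zlemma} gives
$$\mathrm{fp}\,F=\asum v(H^i(C[\Phi_m]))+\frac12\asum\log|\hH^0_m(C^i)|+\frac12\delta({}'E).$$
The second spectral sequence of $D$ has terms $H^i[\Phi_m]$ for $j=0$ and ${}''E_2^{i,j}$ for $j\ge1$. Its differentials have finite images, and agree with those of ${}''E$ in large total degrees. The argument of Lemma \ref{Zlemma}, with $v$ in place of $\log|\cdot|$, gives
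$$\mathrm{fp}\,F=\asum\widetilde v(H^i)+\frac12\delta({}''E),\qquad\widetilde v(A):=v(A[\Phi_m])+\frac12\log|\hH^0_m(A)|.$$
Comparing the two expressions,
$$\asum\big(v(H^i(C[\Phi_m]))-v(C^i[\Phi_m])\big)=\asum\big(\widetilde v(H^i)-\widetilde v(C^i)\big)+\frac12\big(\delta({}''E)-\delta({}'E)\big).$$
Since $\Psi_m(\sigma)$ maps $A/A[\Psi_m]$ isomorphically onto $\Psi_m(\sigma)A$, we have
$$2\widetilde v(A)=v(A[\Phi_m])+v(A/A[\Psi_m])+\log\big|\det\big(\Psi_m(\sigma)\,|\,A_\R[\Phi_m]\big)\big|.$$
The determinant term has the same alternating sum over the $H^i$ as over the $C^i$. Multiply by $w_m$, sum, and use \eqref{avRT}.
\end{proof}

\section{A triangulation independent formula: proof of Theorem \ref{C}}\label{general}

From now on ${}'E$ and ${}''E$ are the spectral sequences of $C^\bullet(\M,\loc)$. By \S\ref{ms} they are also those of $\mathrm{MS}$.

\subsection{The exact formula}

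If the inner product $h$ on a metrized module $A$ varies, the derivative of $2\lambda_\sigma(A)$ is $\sum_mw_m\tr(h^{-1}\dot h\,|\,A_\R[\Phi_m])$. This is the average of $\tr(\sigma^ah^{-1}\dot h)$ over $a\in(\Z/n)^\times$. All the $\sigma^a$ have the same fixed point set. So the average of Theorem \ref{BZthm}(b) says exactly that $\Delta_\sigma$ is independent of the metric on $\loc_\R$.

Along $\M_\sigma$ we can rescale the metric on each orthogonal summand $\loc_\R[\Phi_m]$ so that $v(\loc_x[\Phi_m])=0$. Extend this metric to $\M$ and average it over $G$. For the resulting metric $\lambda_\sigma(\loc_x)$ is locally constant on $\M_\sigma$, and the average of the forms $\tr(\sigma^ah^{-1}\nabla h)$ vanishes.

Gauss's multiplication formula gives $\sum_{a=1}^k\big(\frac{\Gamma'}\Gamma(a/k)-\Gamma'(1)\big)=-k\log k$. By M\"obius inversion and \eqref{kappa}, the average of $\gamma(\xi^a)$ is $-2\kappa(\ord\,\xi)$. The integer $\tr(\sigma^a|\loc_x)$ does not depend on $a$. Hence the average of Theorem \ref{BZthm}(a) is
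\begin{equation}\label{avBZ}
\log\overline{RT}_\sigma-\log\overline\tau_\sigma=\frac14\sum_x(-1)^{\ind(x)}\tr(\sigma|\loc_x)\sum_\xi\kappa(\ord\,\xi).
\end{equation}
By Lemma \ref{indlemma}, an orbit of critical points outside $\M_\sigma$ contributes nothing to $\lambda_\sigma(\mathrm{MS}^i)$. Thus $\asum\lambda_\sigma(\mathrm{MS}^i)=\sum_x(-1)^{\ind(x)}\lambda_\sigma(\loc_x)$, summed over the critical points in $\M_\sigma$. On each component of $\M_\sigma$, the sum of the signs $(-1)^{\ind(x)}$ is the Euler characteristic, which is the integral of the Euler form. Therefore
$$\log\overline\tau_\sigma+I_\sigma=\log\overline{RT}_\sigma+\asum\lambda_\sigma(\mathrm{MS}^i).$$
Proposition \ref{algebraic} now gives the formula for $\Delta_\sigma$ in Theorem \ref{C}.

\subsection{The estimate}

We have $|\delta(E)|\le(d+1)\|E_2\|$. The terms $\|{}''E_2\|$ are bounded as required by Lemma \ref{herbrand}, since $H^i(\M,\loc)/p$ injects into $H^i(\M,\loc_{\F_p})$. By \eqref{sylow}, it remains to bound the cohomology of the complexes $H^j(P,C^\bullet(\M,\loc\otimes J))$ for $j=1,2$.

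The subgroups of $P$ form a chain, and their fixed point sets filter $\M$. This gives a filtration of $C^\bullet(\M,\loc\otimes J)$ which splits equivariantly in each degree. Its graded pieces are $C_K=C^\bullet(\M_K,\M_{K^+};\loc\otimes J)$, where $K^+$ is the next subgroup after $K$, and $\M_{P^+}=\emptyset$. The piece $K=1$ is free over $\Z[P]$ and contributes nothing.

For $K\ne1$, let $\mathcal F$ be the local system $H^j(K,\loc\otimes J)$ on $\M_K$. The group $P/K$ permutes the simplices of $\M_K$ outside $\M_{K^+}$ freely. So $H^j(P,C_K^\bullet)=C^\bullet(\M_K,\M_{K^+};\mathcal F)^{P/K}$, and the cohomology of this complex is the abutment of a spectral sequence with terms $H^a(P/K,H^b(\M_K,\M_{K^+};\mathcal F))$. Each cohomology group of a cyclic group is a subquotient of the coefficient module. In each of the $d+1$ possible degrees, the abutment therefore has order at most $|H^*(\M_K,\mathcal F)|\cdot|H^*(\M_{K^+},\mathcal F)|$.

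Finally, $\mathcal F$ is killed by $|K|$ and is a quotient of a saturated subsystem of $\loc\otimes J$. It is thus a subquotient of $(\loc\otimes J)/|K|$. On $\M_K$, and on $\M_{K^+}$, its composition factors occur among those of a sum of copies of $\loc_{\F_p}$, the number of copies being bounded in terms of $n$. The long exact cohomology sequences complete the proof of Theorem \ref{C}.\qed

\section{Tensor induced local systems}\label{induced}

Throughout this section $\loc$ is tensor induced. Fix $p\mid n$ and $m$. Put
$$b_K^i(m)=\dim_\Q H^i(\M_K,V_K)_\Q[\Phi_m],\qquad
\nu^i=\sum_{1\ne K\subset P}b^i_K(m)-\begin{cases}b^i_P(m')&\text{if }p\mid m,\\0&\text{if }p\nmid m.\end{cases}$$
The following proposition controls $\delta({}'E)$ by the \emph{abutment} of ${}'E$.

\begin{prop}\label{key}
Let $E$ be the $p$-primary part of ${}'E(m)$. Then
$$\Big|\delta(E)-\log p\asum i\,\nu^i\Big|\le\frac12\|E_\infty\|,\qquad\log p\sum_i|\nu^i|\le\|E_\infty\|.$$
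\end{prop}

The terms of $C^\bullet(\M,S;\loc)$ are free over $\Z[G]$, so ${}'E$ is also the spectral sequence of $C:=C^\bullet(S,\loc)$. We use this complex, and the associated $Z$, in the proof. Everything decomposes over the primes $\p\mid p$ of $O$. So we fix $\p$, let $R=O_\p$, and replace $\loc|_S$ and $V$ by their completions at $\p$. Dimensions over $\Q$ become dimensions over $\Q_p$.

\begin{itemize}
\item In \S\ref{thh} we recall a ring spectrum $T$ with an equivariant map $T\to R$.
\item In \S\ref{lift} we lift $\loc$ to $T$, and so express $Z$ as a cone.
\item In \S\ref{rational} we compute the lift rationally.
\item In \S\ref{keyproof} and \S\ref{conclusion} we deduce Proposition \ref{key}, Theorem \ref{A} and Corollary \ref{B}.
\end{itemize}
Group actions on spectra are Borel actions, with homotopy fixed points $Y^{hK}$ and Tate construction $Y^{tK}$ as in \cite{NS}. For an ordinary module $A$ we have $\pi_{-j}A^{tK}=\hH^j(K,A)$.

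\subsection{Relative topological Hochschild homology}\label{thh}

Let $k$ be the residue field of $R$. Put $\BK=W(k)[[z]]$, with the Frobenius lift $\varphi$ sending $z$ to $z^p$. Sending $z$ to a uniformizer defines a surjection $\BK\to R$ and makes $R$ an algebra over $\Sph[z]$, where $\Sph$ is the sphere spectrum. Let $T=\mathrm{THH}(R/\Sph[z];\Z_p)$. This is an $E_\infty$-ring with an action of the circle $S^1$, and it receives a non-equivariant $E_\infty$-map from $R$.

\begin{thm}[{\cite[Construction 11.5, Proposition 11.10]{BMS}; see also \cite[\S2]{LW}}]\label{BMSthm}
There are classes $u,t$ of degrees $2,-2$ and a generator $\eta$ of $\ker(\BK\to R)$ such that
$$\pi_*T=R[u],\qquad\pi_*T^{hS^1}=\BK[u,t]/(ut-\eta),\qquad\pi_*T^{tS^1}=\BK[t^{\pm1}].$$
There is an $E_\infty$-map $T\to T^{tC_p}$, equivariant for $S^1\cong S^1/C_p$. On homotopy fixed points it induces the $\varphi$-semilinear map $\pi_*T^{hS^1}\to\pi_*T^{tS^1}$ with $u\mapsto t^{-1}$ and $t\mapsto\varphi(\eta)t$.
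\end{thm}

The next consequence is known (compare \cite{Ri}). We include the short proof.

\begin{lem}\label{tateT}
If $K\subset S^1$ has order $p^j$, then $\pi_*T^{tK}=\big(\BK/\varphi(\eta)\cdots\varphi^j(\eta)\big)[t^{\pm1}]$. In particular, each homotopy group is finitely generated over $\Z_p$.
\end{lem}

\begin{proof}
As $\pi_*T$ is even, the character $\C(q)$ of $S^1$ of weight $q$ has a Thom isomorphism, and hence an Euler class $\theta_qt$ with $\theta_q\in\BK$, well defined up to a unit. The Gysin sequence identifies $T^{hC_q}$ with the cofibre of $\theta_qt$ on $T^{hS^1}$. Taking $q=1$ shows that $\theta_1$ is a unit. Inverting the Euler class of $\C(1)$ turns $T^{hC_q}$ into $T^{tC_q}$, which is therefore the cofibre of $\theta_q$ on $T^{tS^1}$.

Now regard $\C(pq)$ as the character of weight $q$ of $S^1/C_p$, and consider its Euler class for $T^{tC_p}$. One Thom isomorphism is obtained from that of $\C(q)$ by base change along $T\to T^{tC_p}$. Another is obtained from that of $\C(pq)$ by applying $(-)^{tC_p}$. So $\varphi(\theta_q)\varphi(\eta)t$ and $\theta_{pq}t$ agree up to a unit, and the formula follows by induction. Each $\varphi^i(\eta)$ is nonzero modulo $p$, which gives the last assertion.
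\end{proof}

Embed $G$ in $S^1$. By the lemma, $G$ acts trivially on $\pi_*T^{tK}$ for $K\subset P$. There is an equivariant cofibre sequence $\Sigma^2T\xrightarrow uT\to R$. On Tate constructions $t$ is invertible and $ut=\eta$. So for any $G$-equivariant $T$-module $Y$ there is a natural cofibre sequence
\begin{equation}\label{cone}
Y^{tK}\xrightarrow{\ \eta\ }Y^{tK}\longrightarrow(Y\otimes_TR)^{tK}.
\end{equation}

If $\eta$ acts on an abelian group $A$ with finite kernel and cokernel, put $\chi_\eta(A)=\log|A/\eta A|-\log|\ker\eta|$. This is additive and vanishes on finite groups. For a finitely generated $\Z_p$-module it equals $-\log|\det(\eta|A_\Q)|_p$, so we may also write $\chi_\eta(A_\Q)$.

For $1\ne K\subset P$ and a spectrum $Y$ with $K$-action, let $Y^{[K]}$ be the summand of $Y^{tK}\otimes\Q$ cut out by the idempotent $1-\frac1p[K/K^p]$ of the rational Burnside ring of $K$. This functor is exact, and it kills spectra induced from proper subgroups of $K$. The groups $\pi_jY^{tK}$ form a Mackey functor which vanishes at $K=1$. If $P$ acts on $Y$, the splitting of rational Mackey functors \cite[Appendix A]{GM} therefore says that restriction is an isomorphism
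\begin{equation}\label{mackey}
\pi_*Y^{tP}\otimes\Q\xrightarrow{\ \sim\ }\bigoplus_{1\ne K\subset P}\big(\pi_*Y^{[K]}\big)^P.
\end{equation}
Let $F_K=\pi_0T^{[K]}$. By \eqref{cone}, $\chi_\eta(\pi_0T^{tK})=\log\big|R/|K|R\big|$. Applying \eqref{mackey} to each subgroup of $P$ in turn, we find
\begin{equation}\label{FK}
\chi_\eta(F_K)=\log|R/pR|.
\end{equation}

\subsection{Lifting the local system}\label{lift}

A symmetric monoidal $\infty$-category $\mathcal C$ with $G$-action has a norm functor $N_G:\mathcal C\to\mathcal C^{hG}$, $W\mapsto\bigotimes_gg^*W$. It is the transfer for the commutative monoid $\mathcal C$. It is therefore natural in $\mathcal C$ and satisfies the double coset formula. Take for $\mathcal C$ the local systems of $T$-modules on $S$, with $G$ acting on both $S$ and $T$, and set
$$\T=N_G(V\otimes_RT).$$
By naturality, $\T\otimes_TR=\loc|_S$ equivariantly. This is where the hypothesis on $\loc$ is used: the map $R\to T$ is not equivariant, so an equivariant local system cannot simply be base changed to $T$.

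We also lift $J$. Let $\J=\Sph$ if $p\nmid m$, and let $\J$ be the fibre of $\Sph[P/P^p]\to\Sph$ if $p\mid m$.

For a simplex $c$ of $S/G$, let $U_c\subset S$ be the preimage of its open star. It is $G$-homotopy equivalent to a single orbit. Define
$$\Y(c)=(\T(U_c)\otimes\J)^{tP},\qquad B=\lim_c\tau_{<0}\Y(c),\qquad B^s=e_{m'}\pi_{-s}B.$$
Here $\T(U_c)$ is the spectrum of sections, $\tau_{<0}$ is the Postnikov truncation, and the limit is over the finite poset of simplices. The group $G'$ acts on these spectra and commutes with $\eta$. Derived limits over this poset are computed by simplicial cochains, so there is a spectral sequence
\begin{equation}\label{Bss}
\mathbb E_2^{i,j}=e_{m'}H^i(S/G,\pi_{-j}\Y)\ \Longrightarrow\ B^{i+j}\qquad(j\ge1).
\end{equation}
We define $\mathbb E_2^{i,j}$ by the same formula for all $j\in\Z$; it is $2$-periodic in $j$. For $s>d$ the truncation does not affect $B^s$. In that range $t$ gives isomorphisms $B^s\cong B^{s+2}$ commuting with $\eta$.

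\begin{lem}\label{conelemma}
Each $\pi_j\Y(c)$ is finitely generated over $\Z_p$, and $\eta$ acts on it injectively, with cokernel $\hH^{-j}(P,\loc(U_c)\otimes J)$. There is a long exact sequence
$$\cdots\to B^s\xrightarrow{\ \eta\ }B^s\to H^s(Z)\to B^{s+1}\to\cdots.$$
\end{lem}

\begin{proof}
Choose a basis of $V$ at each point of an orbit to which $U_c$ retracts. Tensor products of basis vectors give an equivariant equivalence $\T(U_c)\simeq T\otimes\Sph[\Omega]$ for a finite $G$-set $\Omega$. Hence $\Y(c)$ is a finite sum of spectra $Y=(T\otimes\J)^{tK}$ with $K\subset P$. Their homotopy groups are finitely generated over $\Z_p$, by Lemma \ref{tateT} and the definition of $\J$.

By \eqref{cone}, $\pi_{-j}(Y/\eta)=\hH^j(K,R\otimes J)$. If $K$ acts trivially on $J$, this vanishes for odd $j$. Otherwise $J^K=0$, and it vanishes for even $j$. Since $\pi_jY/\eta$ injects into $\pi_j(Y/\eta)$, Nakayama's lemma shows that $\pi_*Y$ is concentrated in the same parity as $\pi_*(Y/\eta)$. The kernel of $\eta$ on $\pi_jY$ is a quotient of $\pi_{j+1}(Y/\eta)$, so it is zero. This proves the first assertion.

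It follows that the cofibre sequence \eqref{cone} for $\Y(c)$ remains a cofibre sequence after truncation. Its third term becomes $\tau_{<0}(\loc(U_c)\otimes J)^{tP}=\tau_{<0}(\loc(U_c)\otimes J)^{hP}$. By \eqref{sylow}, the $e_{m'}$-part of this is the complex \eqref{column} for $A=\loc(U_c)$, divided by $A[\Phi_m]$. The simplicial cochain complex of $c\mapsto\loc(U_c)$ is $C$, so the limit of these complexes is $Z$.
\end{proof}

\subsection{The lift after tensoring with $\Q$}\label{rational}

Put $x^{i,j}=\chi_\eta(\mathbb E_2^{i,j})$.

\begin{lem}\label{ratlemma}
The differentials $d_r$, $r\geq 2$, of \eqref{Bss} have finite images. Moreover, $x^{i,j}\ge0$ and $x^{i,0}-x^{i,1}=\nu^i\log p$.
\end{lem}

\begin{proof}
Fix $1\ne K\subset P$. The components of $U_c$ which are not preserved by $K$ contribute induced summands to $\T(U_c)$. Each of the others contracts equivariantly to a point of $\M_K$. Hence $\T(U_c)^{[K]}$ is the spectrum of sections over $U_c\cap\M_K$ of the local system $x\mapsto\T_x^{[K]}$ on $\M_K$. We first determine this local system.

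Elements of $G$ act on $T$ by ring maps homotopic to the identity, since the action extends to $S^1$. So the double coset formula gives a $K$-equivariant equivalence $\T|_{\M_K}\simeq N_K(V_K\otimes_RT)$. Our local system is thus obtained from $V_K$ by applying, fibre by fibre, the functor
$$\Theta(W)=N_K(W\otimes_RT)^{[K]}$$
from finite free $R$-modules to spectra.

If $\Omega$ is a basis of $W$, then $N_K(W\otimes_RT)=T\otimes\Sph[\mathrm{Map}(K,\Omega)]$, and only the constant maps are fixed by $K$. Hence $\Theta$ preserves finite direct sums. Any such functor has the form $W\mapsto W\otimes_R\Theta(R)$, where $\Theta(R)$ is a module spectrum over $R=\mathrm{End}_R(R)$. As $\Theta(R)$ is rational, it is a module over the field $R[1/p]$, and so it is the sum of its shifted homotopy groups. Therefore the local system $\Theta(V_K)$ is the sum of its shifted homotopy local systems. In particular, the spectral sequence for $\lim_c\T(U_c)^{[K]}$ degenerates at $E_2$. Also
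\begin{equation}\label{stalk}
\pi_*\T_x^{[K]}=V_{K,x}\otimes_RF_K[t^{\pm1}],
\end{equation}
where $R$ acts on $F_K$ through the ring homomorphism $r\mapsto N_K(r)$, and $w\otimes1$ corresponds to $N_K(w)$.

The identification \eqref{stalk} is $G$-equivariant. To see this, let $|V|$ be the local system of sets underlying $V$. The norm of the natural map $T\otimes\Sph[|V|]\to V\otimes_RT$ is a $G$-equivariant map $T\otimes\Sph[\prod_gg^*|V|]\to\T$. For $x\in\M_K$, a family of vectors $v_g\in V_{gx}$, indexed by $g\in G/K$, is a $K$-fixed point in the fibre of $\prod_gg^*|V|$. It defines the class $N_K(\bigotimes v_g)\in\pi_0\T_x^{hK}$. So $G$ acts on these classes as it does on the pure tensors of $V_K$, and they generate \eqref{stalk} over $F_K[t^{\pm1}]$.

Next we insert $\J$. If $p\mid m$ and $K=P$, then $(\T(U_c)\otimes\J)^{[K]}=\Sigma^{-1}\T(U_c)^{[K]}$. In all other cases $\J$ is $K$-equivariantly a finite sum of copies of $\Sph$, and its effect on homotopy groups is to tensor them with $J$. In either case the spectral sequence still degenerates.

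By \eqref{mackey}, the rationalized spectral sequence for $\lim_c\Y(c)$ maps to the sum over $K$ of these degenerate spectral sequences, injectively on $E_2$. So it degenerates. It maps to the rationalized spectral sequence for $B$ surjectively on $E_2$, so that one degenerates too. This proves the first assertion.

By \eqref{mackey} and \eqref{stalk}, $\mathbb E_2^{i,j}\otimes\Q$ is a sum of contributions from the subgroups $K$. If $p\mid m$ and $K=P$, the contribution is $e_{m'}H^i(\M_P,V_P)\otimes_RF_P$, for odd $j$. Otherwise it is $e_{m'}(H^i(\M_K,V_K)\otimes J)^P\otimes_RF_K$, for even $j$. By \eqref{FK}, a finitely generated $R$-module $H$ has $\chi_\eta(H\otimes_RF_K)=\log p\cdot\dim_{\Q_p}H_\Q$. When $p\mid m$, $J_\C$ is the sum of the characters of $P$ of order $p$. So the contributions to $x^{i,j}$ are $b^i_P(m')\log p$ and $b^i_K(m)\log p$ respectively. Since $b_P^i(m)=0$ when $p\mid m$, the lemma follows.
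\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

Let $k_s$ be the logarithm of the order of the kernel of $\eta$ on $B^s$. It is eventually $2$-periodic. By Lemma \ref{ratlemma}, $\chi_\eta(B^s)=\sum_{j\ge1}x^{s-j,j}$. By Lemma \ref{conelemma},
\begin{equation}\label{sizeZ}
\log|H^s(Z)|=\sum_{j\ge1}x^{s-j,j}+k_s+k_{s+1}.
\end{equation}
Hence \eqref{fp1} and \eqref{fp2} give
$$\mathrm{fp}\sum_s\log|H^s(Z)|\,y^s=-\frac12\asum x^{i,0}-\frac{\log p}2\asum i\,\nu^i+\frac12(k_{\mathrm{odd}}-k_{\mathrm{ev}}).$$
The alternating sum $\asum x^{i,0}$ can be computed on cochains. By Lemma \ref{conelemma} it equals $\asum\log|\hH^0_m(C^i)|$. Comparison with Lemma \ref{Zlemma} yields
$$\delta(E)=\log p\asum i\,\nu^i+k_{\mathrm{ev}}-k_{\mathrm{odd}}.$$
For large $s$ we have $H^s(Z)=H^s(\widehat D)$. Adding \eqref{sizeZ} for two consecutive large values of $s$,
$$\|E_\infty\|=\sum_i(x^{i,0}+x^{i,1})+2(k_{\mathrm{ev}}+k_{\mathrm{odd}}).$$
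All terms on the right are nonnegative, so both inequalities follow. Finally, sum over $\p\mid p$.\qed

\subsection{The inequalities of Theorem \ref{A} and Corollary \ref{B}}\label{conclusion}

We return to the original $\loc$, and write $H^i=H^i(\M,\loc)$. Let ${}'E$ and ${}''E$ be the $p$-primary parts of the spectral sequences for $m$, and put $\Delta_{m,p}=\frac12(\delta({}''E)-\delta({}'E))$. Then $\Delta_\sigma=\sum_{p,m}w_m\Delta_{m,p}$ by Theorem \ref{C}. Since $\|{}'E_\infty\|=\|{}''E_\infty\|$, the abutment cancels when we add \eqref{partialbound} for ${}''E$ to the first inequality of Proposition \ref{key}. We obtain
\begin{equation}\label{local}
\Big|\Delta_{m,p}-\frac12\asum i\Big(\log\frac{|{}''E_2^{i,0}|}{|{}''E_2^{i,1}|}-\nu^i\log p\Big)\Big|\le\frac14\|{}''E_2\|.
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{A}]
Sum \eqref{local} over $p$ and $m$, with weights $w_m$. The bounds add up to $\sum_i\epsilon_\sigma(H^i)$. By Lemma \ref{herbrand}, the terms involving $|{}''E_2^{i,0}|/|{}''E_2^{i,1}|$ add up to $\frac12\kappa(n)\Lef'(\M,\loc)$. Next, $\sum_mw_mb_K^i(m)$ is the trace $t^i_K$ of $\sigma$ on $H^i(\M_K,V_K)_\Q$, and $w_{pm'}=-w_{m'}/(p-1)$. Hence, for each $p$,
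$$\log p\sum_mw_m\nu^i=\log p\Big(\sum_{1\ne K\subset P}t_K^i+\frac{t^i_P}{p-1}\Big)=\sum_{1\ne K\subset P}c_Kt^i_K.$$
This proves the first inequality. The bound by mod $p$ Betti numbers follows from Lemma \ref{herbrand}. Lastly, \eqref{local} and the second inequality of Proposition \ref{key} give $|\Delta_{m,p}|\le(d+\frac14)\|{}''E_2\|$, which implies the bound on $|\Delta_\sigma|$.
\end{proof}

\begin{proof}[Proof of the inequality in Corollary \ref{B}]
For any prime $p$ let $H^i_p$ be the $p$-primary part of the finite group $H^i$, and put $\Delta_{m,p}=0$ if $p\nmid n$. By \eqref{defect}, $\log\overline\tau_\sigma+I_\sigma=\sum_{p,m}w_m\rho_{m,p}$, where
$$\rho_{m,p}=-\frac12\asum\big(\log|H^i_p[\Phi_m]|+\log|\Psi_m(\sigma)H^i_p|\big)+\Delta_{m,p}.$$
All $\nu^i$ vanish, and $|\hH^0_m|=|\hH^1_m|$ on finite modules. So \eqref{local} reads
$$|\Delta_{m,p}|\le\frac12\sum_i\big(\log|H^i_p[\Phi_m]|-\log|\Psi_m(\sigma)H^i_p|\big).$$
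Let $a_{\mathrm{ev}}$ and $a_{\mathrm{odd}}$ be the sums of $\log|e_{m'}H^i_p|$ over even and odd $i$. As $H^i_p[\Phi_m]\subset e_{m'}H^i_p$, we get $-a_{\mathrm{ev}}\le\rho_{m,p}\le a_{\mathrm{odd}}$. For given $p$ and $m'$, the contribution to the sum is $w_{m'}(\rho_{m',p}-\frac1{p-1}\rho_{pm',p})$, the second term being absent if $p\nmid n$. Its absolute value is at most $a_{\mathrm{ev}}+a_{\mathrm{odd}}$. Now sum over $p$ and $m'$.
\end{proof}

\section{Calculations on flat manifolds}\label{examples}

The cases of equality are in \S\ref{circle} and \S\ref{product}. Theorem \ref{D} is proved in \S\ref{circle} and \S\ref{HW}. All fixed point sets below are empty or odd dimensional, so $I_\sigma=0$.

\subsection{The circle}\label{circle}

Let $\sigma$ be a rotation of order $n$ of a circle $\M$ of length $1$.

First take $\loc=\Z$. A circle of length $l$ has analytic torsion $l$. For a subgroup $H$ of order $k$ we therefore have $\sum_{g\in H}\log\tau_g=k\log\tau(\M/H)=-k\log k$. By \eqref{kappa}, $\log\overline\tau_\sigma=-\kappa(n)$. Both $\lambda_\sigma(H^i)$ vanish, and $\Lef'(\M,\Z)=-1$. So the left side in Theorem \ref{A} is $\frac12\kappa(n)$. The right side is $2\epsilon_\sigma(\Z)=\frac12\kappa(n)$.

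Next let $\loc$ be pulled back from the local system on $\M/G$ with fibre $\Z[x]/\Phi_k$ and monodromy $x$, where $k>1$ is prime to $n$. Give it a parallel metric. Then
$$\log\tau_{\sigma^a}=\log RT_{\sigma^a}=\sum_{\xi^n=1}\xi^a\log|\Phi_k(\xi)|,\qquad H^0(\M,\loc)=0,\quad|H^1(\M,\loc)|=\Phi_k(1).$$
If $k$ is prime, then $\Phi_k(\xi)$ is an algebraic unit for $\xi\ne1$. So $\log\overline\tau_\sigma=\log k$, and equality holds in Corollary \ref{B}.

If $k=6$ and $n=p\ge5$, then $H^*(\M,\loc)=0$. The function $\xi\mapsto|\Phi_6(\xi)|=|\xi+\xi^{-1}-1|$ is not constant on the $p$th roots of unity. By Fourier inversion, $\log\tau_{\sigma^a}\ne0$ for some generator $\sigma^a$. This proves Theorem \ref{D}(a).

\subsection{A product}\label{product}

Let $V\to S^1$ have fibre $\Z[x]/\Phi_p$ and monodromy $x$. Let $\loc=V^{\boxtimes p}$ on $\M=(S^1)^p$, with $\sigma$ the cyclic shift. Both $\loc$ and $V$ are rationally acyclic. The zeta functions of $V$ vanish at $0$, so \cite[Proposition 5.1]{Lip1} gives $\log\overline\tau_\sigma=p\log\tau(S^1,V)=p\log p$.

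The groups $H^i=H^i(\M,\loc)$ are the cohomology of $[\Z\xrightarrow p\Z]^{\otimes p}$. This is the exterior algebra $\Lambda^\bullet\Z^p$ with differential $p\,(1,\dots,1)\wedge{}$. So $H^i$ is nonzero only for $1\le i\le p$, we have $H^1=\F_p$, and there are exact sequences $0\to H^i\to\Lambda^i\F_p^p\to H^{i+1}\to0$ for $0<i<p$. The middle terms are free over $\F_p[G]$. Hence $H^i$ is the sum of a free $\F_p[G]$-module and one Jordan block, of size $1$ for odd $i$ and $p-1$ for even $i$.

Free $\F_p[G]$-modules have $\lambda_\sigma=\epsilon_\sigma=0$. A block of size $k<p$ has $\lambda_\sigma=\frac{2k-p}{2(p-1)}\log p$ and $\epsilon_\sigma=\frac p{2(p-1)}\log p$. Therefore
$$\Delta_\sigma=p\log p-\frac{p(p-2)}{2(p-1)}\log p=\frac{p^2}{2(p-1)}\log p=\sum_i\epsilon_\sigma(H^i).$$
This completes the proofs of Theorem \ref{A} and Corollary \ref{B}.

\subsection{The Hantzsche-Wendt manifold}\label{HW}

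We prove Theorem \ref{D}(b). Let $n=p$ be an odd prime and $\zeta$ a primitive $p$th root of unity.

\subsubsection*{Two matrices}
There are $r\geq2$, $U\in\mathrm{GL}_r(\Z)$ and $U'\in\mathrm{GL}_r(\Z[\zeta])$ such that $4+pU$ and $4+(1-\zeta)U'$ are invertible over $\Z$ and $\Z[\zeta]$ respectively. Indeed, choose $r\ge2$ with $4^r\equiv1\bmod\pi$ and $\pi^r\equiv1\bmod4$ for both $\pi=p$ and $\pi=1-\zeta$. For a companion matrix $U$ of determinant $1$, we have $\det(4+\pi U)=4^r+\pi^r+\sum_{0<i<r}a_i4^{r-i}\pi^i$ with arbitrary $a_i$. The last sum takes every value in the ideal $(4\pi)$, so the determinant can be made $1$.

\subsubsection*{The lattice}
Let $L=L_0\oplus L_1\oplus L_2$, where $L_0=\Z^r$, $L_1=\Z[G]^r$ and $L_2=\Z[\zeta]^r$, with $\sigma$ acting by $1$, $\sigma$ and $\zeta$. There are exact sequences of $G$-modules
$$0\to L_0\xrightarrow{\alpha}L_1\xrightarrow{\beta}L_2\to0,\qquad0\to L_2\xrightarrow{\beta'}L_1\xrightarrow{\alpha'}L_0\to0.$$
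Here $\alpha$ is the norm, $\beta$ is the projection, $\beta'$ is $U'$ followed by multiplication by $1-\sigma$, and $\alpha'$ is the augmentation followed by $U$. Thus $\alpha'\alpha=pU$ and $\beta\beta'=(1-\zeta)U'$. Extend the four maps by zero to endomorphisms of $L$. Each has square zero, and any product of one of $\alpha,\alpha'$ with one of $\beta,\beta'$ is zero.

Let $\iota_1$ and $\iota_2$ act on $(L_0,L_1,L_2)$ by the signs $(+,-,-)$ and $(+,+,-)$. Put
$$s_1=\iota_1+\alpha,\quad s_1'=\iota_1+\alpha',\qquad s_2=\iota_2+\beta,\quad s_2'=\iota_2+\beta'.$$
These are involutions, and $s_1,s_1'$ commute with $s_2,s_2'$. Let $D_\infty$ be the group of maps $x\mapsto\pm x+k$ with $k\in\Z$, generated by two reflections $s,s'$. We obtain an action of $D_\infty^3$ on $L$, commuting with $G$, in which the third factor acts trivially. The translations $t_i=s_is_i'$ satisfy $t_i+t_i^{-1}=2+X_i$, where
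$$X_1=\alpha\alpha'+\alpha'\alpha,\qquad X_2=\beta\beta'+\beta'\beta,\qquad X_3=0.$$
Equivalently, $(t_i-1)^2=t_iX_i$ and $(t_i+1)^2=t_i(4+X_i)$.

Let $\Pi\subset D_\infty^3$ be generated by $(x,y,z)\mapsto(x+1,1-y,-z)$ and $(x,y,z)\mapsto(-x,y+1,1-z)$. It acts freely on $\R^3$, and contains $\langle t_1^2,t_2^2,t_3^2\rangle$ with index $4$. The quotient $\mathcal N=\Pi\backslash\R^3$ is the Hantzsche-Wendt manifold. We regard $L$ as a local system on it.

\subsubsection*{Cohomology away from $p$}
We have $L[1/p]=L^G[1/p]\oplus L[\Phi_p][1/p]$, where $L^G=L_0\oplus\alpha L_0$ and $L[\Phi_p]=\beta'L_2\oplus L_2$. The operator $X_1$ acts on both summands of $L^G$ by $pU$, and $X_2$ acts on both summands of $L[\Phi_p]$ by $(1-\zeta)U'$. By the choice of $U$ and $U'$, the operators $t_1^2-1$ on $L^G[1/p]$ and $t_2^2-1$ on $L[\Phi_p][1/p]$ are invertible. So both modules have zero cohomology for $\langle t_1^2,t_2^2,t_3^2\rangle$, and hence for $\Pi$.

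\subsubsection*{Cohomology at $p$}
Now tensor all modules with $\Z_p$. The subgroup $\Pi$ is normal in $D_\infty^3$, and the quotient is an elementary abelian $2$-group. For $A=L$ or $A=L^G$, Shapiro's lemma gives $H^*(\Pi,A)=\bigoplus_\chi H^*(D_\infty^3,A\otimes\chi)$, summed over the characters of the quotient. Each $X_i$ is nilpotent modulo $p$, so $t_i+1$ is invertible. Thus the summands with some $\chi(t_i)=-1$ vanish. Two characters remain: the trivial one, and the one which is $-1$ on all $s_i$ and $s_i'$.

Since $D_\infty=\langle s\rangle*\langle s'\rangle$ and $2$ is invertible, the cohomology of $D_\infty$ with coefficients in a module $A$, and in its twist by the sign character, is computed by the complexes
$$A^{s'=1}\xrightarrow{1-s}(1-s)A\qquad\text{and}\qquad A^{s=-1}\xrightarrow{1+s'}(1+s')A$$
in degrees $0$ and $1$. We apply this to one factor at a time.

\begin{itemize}
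\item For $L$ and the trivial character, the first factor gives $L_0\xrightarrow{-\alpha}L_1\oplus L_2$. Its cohomology is $L_1/\alpha L_0\oplus L_2$, in degree $1$. On this module the second factor gives $L_1/\alpha L_0\xrightarrow{-\beta}L_2$, which is acyclic.
\item For $L$ and the sign character, the first factor gives $L_1\oplus L_2\xrightarrow{\alpha'}L_0$. Its cohomology is $\beta'L_2\oplus L_2$, in degree $0$. On this module the second factor gives $L_2\xrightarrow{\beta'}\beta'L_2$, which is acyclic.
\item For $L^G$ and the trivial character, the first factor gives $L_0\xrightarrow{-\alpha}\alpha L_0$, which is acyclic.
\item For $L^G$ and the sign character, the first factor gives $\alpha L_0\xrightarrow{\alpha'}L_0$, with cohomology $(\Z/p)^r$ in degree $1$. The other two factors act trivially on $L^G$, so after the twist each raises the degree by one.
\end{itemize}
We conclude that $H^*(\mathcal N,L)=0$, whereas $H^*(\mathcal N,L^G)$ is $(\Z/p)^r$, concentrated in degree $3$.

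\subsubsection*{The torsion}
Let $G$ act trivially on $\mathcal N$. Give $L^G$ and $L[\Phi_p]$ invariant unimodular metrics, and $L_\R$ their orthogonal sum. By M\"uller's theorem \cite{Mu2}, $\log\tau(L)=0$ and $\log\tau(L^G)=r\log p$. Hence $\log\tau(L[\Phi_p])=-r\log p$, and
$$\log\overline\tau_\sigma(\mathcal N,L)=\log\tau(L^G)-\frac1{p-1}\log\tau(L[\Phi_p])=\frac{rp}{p-1}\log p.$$

To make the action effective, let $\mathcal N'$ be the flat torus $(\Z[\zeta]\otimes\R)/\Z[\zeta]$, on which $\sigma$ acts by $\zeta$ with $p$ fixed points. Let $\M=\mathcal N\times\mathcal N'$, and let $\loc$ be the pullback of $L$. Then $\M_\sigma$ consists of $p$ copies of $\mathcal N$, and $H^*(\M,\loc)=H^*(\M_\sigma,\loc)=0$. Every $\sigma^a\neq1$ has Lefschetz number $p$ on $\mathcal N'$. Since $L$ is acyclic, the product formula for analytic torsion gives
$$\log\overline\tau_\sigma(\M,\loc)=p\log\overline\tau_\sigma(\mathcal N,L)=\frac{rp^2}{p-1}\log p\ne0.$$
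By \eqref{avBZ} this also equals $\log\overline{RT}_\sigma(\M,\loc)$. This proves Theorem \ref{D}(b).\qed

\end{document}
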